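\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[marginratio=1:1,tmargin=117pt,height=650pt]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remarks}{Remarks}
\newtheoremstyle{claimstyle}{}{}{\normalfont}{}{\itshape}{.}{ }{\thmnote{#3}}
\theoremstyle{claimstyle}
\newtheorem*{varclaim}{}
\newenvironment{claim}[1][Claim]{\begin{varclaim}[#1]}{\end{varclaim}}
\newenvironment{subproof}{\begin{proof}\renewcommand{\qedsymbol}{$\triangle$}}{\end{proof}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Db}{\overline{\mathbb{D}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
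\newcommand{\M}{\mathcal{M}}
\newcommand{\Gr}{\mathsf{G}}
\newcommand{\Rea}{\mathcal{R}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\interior}{\operatorname{int}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\operatorname{id}}

\begin{document}
\title[A small divisor phenomenon]{A small divisor phenomenon for\\ inner functions of Fatou components}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37F10; Secondary 30D05, 30J05, 37F31}
\keywords{holomorphic dynamics, inner functions, quasiconformal surgery}

\begin{abstract}
On an invariant Fatou component, a transcendental entire function is conformally conjugate to an inner function of the disc. Lyubich asked which inner functions arise in this way. We show that the answer behaves like that of a small divisor problem: there is a Blaschke product $g$ such that $\lambda g$ arises for almost every $\lambda$ on the unit circle, but does not arise for generic $\lambda$. Hence neither the zeros of an inner function nor its Riemann surface can decide the question.

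The generic obstruction applies to every inner function that fixes the origin and has the circle as its natural boundary. It comes from a new necessary condition, valid without assumptions on singular values: the inner function of an attracting basin has a boundary cycle at which it is smooth to all orders. The almost sure realisation holds for Blaschke products whose zeros have arbitrary arguments and tend to the circle sufficiently quickly.
\end{abstract}
\maketitle

\section{Introduction}
Let $f$ be a transcendental entire function, and let $U$ be a forward-invariant component of its Fatou set. As $U$ is simply connected, a Riemann map $\phi\colon\D\to U$ conjugates $f|_U$ to a self-map $g=\phi^{-1}\circ f\circ\phi$ of the disc. This map is \emph{inner}: its radial limits have modulus one almost everywhere on the unit circle $\T$. In the terminology of Evdoridou, Rempe and Sixsmith \cite{ERS}, $g$ is \emph{dynamically associated} to $f$. There is also a static notion. If $V\neq\C$ is any simply connected domain, $U$ is a component of $f^{-1}(V)$, and $\phi$ and $\psi$ are unrelated Riemann maps of $U$ and $V$, then the inner function $\psi^{-1}\circ f\circ\phi$ is \emph{associated} to $f$.

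The question behind \cite{ERS}, due to Lyubich, is which inner functions are dynamically associated to some entire function. Explicit examples were found in \cite{Topfer,DG,BD,ERS} and, recently, by Betsakou \cite{Betsakou}. In the converse direction, it is shown in \cite{ERS} that every finite Blaschke product whose Julia set is $\T$ occurs. For wandering domains, Evdoridou, Mart\'i-Pete and Rempe \cite{EMR} have proved a very general realisation theorem.

Whether $g$ is associated to an entire function depends only on its Riemann surface, since we may compose $g$ with automorphisms of $\D$ on either side. One might hope that the same is true of the dynamical question, at least for maps with an attracting fixed point. To test this, suppose that $g(0)=0$ and set
\[ \Rea(g)=\{\lambda\in\T\colon \lambda g \text{ is dynamically associated to a transcendental entire function}\}. \]
By \cite[Theorems 1.4 and 1.5]{ERS}, $\Rea(g)=\T$ if $g$ is a finite Blaschke product of degree at least two, or if $g$ has infinite valence and only one singular value. Our main result shows that the general picture is quite different.

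\begin{theorem}\label{theo:main}
There is a Blaschke product $g$ with $g(0)=0$ such that $\Rea(g)$ has full Lebesgue measure and is of the first Baire category.
\end{theorem}

This is the dichotomy that the theorems of Siegel and Cremer establish for the linearisation of $\lambda z+z^2$; see \cite[\S11]{Milnor}. The functions $\lambda g$ share their zeros and their Riemann surface, and all of them are associated to an entire function as soon as one is. So we obtain the following.

\begin{cor}\label{cor:main}
There is an inner function with an attracting fixed point that is associated to a transcendental entire function, but is not dynamically associated to any. No condition on the zeros and the singular measure of an inner function, and no condition on its Riemann surface, characterises those that are dynamically associated.
\end{cor}

Both halves of Theorem~\ref{theo:main} are special cases of more general results. If $g$ has zeros $a_n$ and singular measure $\nu$, write
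\[ \sigma=\sum_n(1-|a_n|^2)\,\delta_{a_n}+2\nu . \]
Our obstruction is the following necessary condition.

\begin{theorem}\label{theo:cycle}
Let $g$ be an inner function with $g(0)=0$ and $|g'(0)|<1$ that is dynamically associated to a transcendental entire function. Then there are points $p_0,\dots,p_{q-1}\in\T$, permuted cyclically by the radial limits of $g$, such that
\[ \int\frac{d\sigma(a)}{|p_i-a|^m}<\infty\qquad\text{for all $i$ and all $m\geq1$.} \]
\end{theorem}

By \cite{AC}, this says that every derivative of $g$ has a radial limit at each $p_i$. Periodic points move with $\lambda$, while $\sigma$ does not. The distances from the zeros to the periodic points therefore play the part of the small divisors, and this leads to our next result.

\begin{theorem}\label{theo:generic}
Let $g$ be any inner function with $g(0)=0$ that has $\T$ as its natural boundary. Then $\Rea(g)$ is of the first category.
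\end{theorem}

For the opposite direction, write $b_a(z)=\frac{|a|}{a}\,\frac{a-z}{1-\overline{a}z}$.

\begin{theorem}\label{theo:typical}
Let $(\zeta_j)_{j\geq1}$ be any sequence in $\T$. If $r_j\to1$ sufficiently quickly, then $\Rea(g)$ has full measure for
\[ g(z)=z\prod_{j\geq1}b_{r_j\zeta_j}(z). \]
\end{theorem}

Here ``sufficiently quickly'' means that $r_j$ exceeds a threshold, less than $1$, that depends on the earlier choices. If $(\zeta_j)$ is dense, then $\T$ is the natural boundary of $g$. So Theorem~\ref{theo:main} follows from Theorems~\ref{theo:generic} and~\ref{theo:typical}.

\begin{remarks}\mbox{}
\begin{enumerate}[(a)]
\item We do not obtain a necessary and sufficient condition for Lyubich's question, and the thresholds in Theorem~\ref{theo:typical} are not explicit. Our results show that any such condition has to involve the dynamics of $g$.
\item It is suggested in \cite[Section 4]{ERS} that, when the singular values stay away from the boundary, realisability is preserved by quasiconformal equivalence. Without that hypothesis, Theorem~\ref{theo:main} shows that it is not even preserved by rotations.
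\item Under hypotheses on the singular values, dynamically associated inner functions have few singularities \cite{EFJS,ERS,Jove1}. In Theorem~\ref{theo:main}, every point of $\T$ is a singularity.
\end{enumerate}
\end{remarks}

Theorem~\ref{theo:cycle} requires an accessible repelling periodic point on $\partial U$. Such points were found by Przytycki and Zdunik \cite{PZ} for rational maps, and by Jov\'e \cite{Jove1,Jove2} for transcendental maps under conditions on the postsingular set. We cannot impose such conditions, so Section~\ref{S.periodic} contains a direct argument. It combines the closing argument of \cite{PZ} with hyperbolic times in the sense of Pliss and a counting device modelled on Miller's \cite{Miller}. Theorems~\ref{theo:cycle} and~\ref{theo:generic} are proved in Section~\ref{S.obstruction}.

The remaining sections prove Theorem~\ref{theo:typical}. We apply Runge's theorem inductively, as in \cite{EL}, and restore an exact conjugacy after each step, as in \cite{EMR}. Since our dynamics is recurrent, this is done by quasiconformal surgery \cite{BF}. The length--area argument in Section~\ref{S.moving} is in the spirit of \cite{BrD}.

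\section{A periodic point on the boundary}\label{S.periodic}
In this section, $f$ is a transcendental entire function with an invariant attracting basin $U$. The Riemann map $\phi\colon\D\to U$ takes $0$ to the fixed point, and $g=\phi^{-1}\circ f\circ\phi$. Note that $f(\partial U)\subset\partial U$, and that a connected subset of $f^{-1}(U)$ that meets $U$ lies in $U$.

Let $d$ be the hyperbolic distance in $\D$, and $\varrho_U$ the hyperbolic density of $U$. The letters $c$ and $C$ denote positive constants. By Koebe's theorem,
\[ \varrho_U(\phi(z))^{-1}\asymp(1-|z|)|\phi'(z)|\asymp\dist(\phi(z),\partial U). \]
These quantities, and also $|\phi(z)-a|$ for $a\notin U$, change by a bounded factor when $z$ moves a bounded hyperbolic distance. The Schwarz--Pick lemma, applied to $g(z)/z$, gives
\begin{equation}\label{eq:contract}
 d(0,g(z))\leq d(0,z)-c\qquad\text{for }|z|\geq1/4.
\end{equation}

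\begin{proposition}\label{prop:periodic}
There are $q\geq1$, a repelling fixed point $x\in\partial U$ of $f^q$, and a piecewise smooth curve $\gamma\colon\R\to U$ with $f^q(\gamma(t+1))=\gamma(t)$ for all $t$ and $\gamma(t)\to x$ as $t\to+\infty$.
\end{proposition}
\begin{proof}
For a short open arc $I\subset\T$, let $H(I)\supset I$ be the relatively open subset of $\Db$ cut off by the geodesic joining the endpoints of $I$.

\begin{claim}[Claim 1]
For every $\eta>0$ there are arcs $I_j$ with $\sum|I_j|^{1/2}<\eta$ such that the compact, hyperbolically convex set $X=\Db\setminus\bigcup H(I_j)$ has the following properties. The map $\phi$ extends continuously to $X$ with finite values, $f'\neq0$ on $\phi(X\cap\T)$, and $|\phi'(z)|\leq C(1-|z|)^{-7/8}$ on $X\cap\D$.
\end{claim}
\begin{subproof}
The spherical derivative $\phi^{\#}$ also changes by a bounded factor on hyperbolic unit discs, and $U$ has finite spherical area. So the points with $2^{-k-1}<1-|z|\leq2^{-k}$ and $(1-|z|)\phi^\#(z)>2^{-k/8}$ can be covered by $C2^{k/4}$ such discs. Each disc lies in some $H(I)$ with $|I|\leq C2^{-k}$. Remove these sets for all $k\geq k_0$; their contribution to $\sum|I_j|^{1/2}$ is $O(2^{-k_0/4})$.

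On the convex set that remains, $\phi^\#\leq C(1-|z|)^{-7/8}$. Integrating along geodesics, we see that $\phi$ is H\"older continuous there for the spherical metric. By Beurling's theorem \cite[Theorem 9.19]{Pommerenke}, the radial limit of $\phi$ takes any given value in $\widehat{\C}$ only on a set of capacity zero. So the set where this limit is $\infty$ or a critical point of $f$ has Hausdorff dimension zero. Cover it by further arcs with $\sum|I_j|^{1/2}$ small.
\end{subproof}

\begin{claim}[Claim 2]
If $\eta$ is small enough, there are points $z_n\in X\cap\D$ with $|z_0|=1/2$ and $g(z_{n+1})=z_n$ for all $n\geq0$.
\end{claim}
\begin{subproof}
Let $\Gr(z,a)=\log|(1-\overline az)/(z-a)|$, and call $m(z)=\Gr(z,0)$ the \emph{mass} of $z$. We count preimages with multiplicity. Jensen's formula gives
\[ \sum_{g^l(z)=w}\Gr(z,a)\leq \Gr(w,g^l(a)). \]
For $l=1$ and $a=0$, equality holds for all $w$ outside a set of capacity zero, by Frostman's theorem \cite[Theorem II.6.4]{Garnett}.

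For $|w|=1/2$, let $T_n(w)$ consist of those $z$ with $g^n(z)=w$ and $z,\dots,g^{n-1}(z)\in X$. Let $M_n$ be the total mass of $T_n(w)$, averaged over $w$. Then $M_0=\log2$, and $M_n-M_{n+1}$ is the average mass of those preimages of $T_n(w)$ that lie in some $H(I_j)$.

Let $w_j$ be $1-|I_j|$ times the midpoint of $I_j$. Then $m(z)\leq C|I_j|\,\Gr(z,w_j)$ for $z\in H(I_j)$. By \eqref{eq:contract} there is $l_j$ with $1\leq l_j\leq C\log(1/|I_j|)$ and $|g^{l_j}(w_j)|\leq1/4$.

Suppose that $l_j\leq n+1$. The points lost in $H(I_j)$ are mapped by $g^{l_j}$ into $T_{n+1-l_j}(w)$, where $\Gr(\cdot,g^{l_j}(w_j))\leq Cm$. So their average mass is at most $C|I_j|M_{n+1-l_j}$. If $l_j>n+1$, use $g^{n+1}$ instead. The mean of $\Gr(\cdot,b)$ over the circle $|w|=1/2$ is at most $\log 2$ for every $b$, so the loss is at most $C|I_j|M_0$. Hence
\[ M_{n+1}\geq M_n-C\sum_j|I_j|\,M_{\max(n+1-l_j,0)}, \]
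where the constants depend only on $g$.

Choose $\kappa<1$, depending only on $g$, such that $\kappa^{-l_j}\leq|I_j|^{-1/2}$ for all $j$. If $M_{k+1}\geq\kappa M_k$ for all $k<n$, then $M_{n+1}\geq(1-C\eta)M_n$. So, for $C\eta\leq1-\kappa$, induction gives $M_n>0$ for all $n$, and $X$ contains arbitrarily long backward orbits. The sets $\{z\in X\cap\D\colon|g(z)|\leq r\}$, $r<1$, are compact, because $f\circ\phi$ is continuous on $X$ and maps $X\cap\T$ into $\partial U$. A diagonal argument gives an infinite backward orbit.
\end{subproof}

Set $y_n=\phi(z_n)$. By \eqref{eq:contract} and Claim~1, $\varrho_U(y_n)$ grows at least exponentially. For large $n$, say $n\geq n_0$, the points $y_n$ lie in a compact set on which $f'\neq0$. So the branch of $f^{-1}$ taking $y_{n-1}$ to $y_n$ is defined on a disc of fixed radius. That disc contains a hyperbolic disc of $U$ about $y_{n-1}$ whose radius tends to infinity, and the branch maps the latter into $U$. By the Schwarz lemma, $|f'(y_n)|\varrho_U(y_{n-1})/\varrho_U(y_n)\to1$. Hence there is $\chi>0$ such that
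\[ S_n=\sum_{i=n_0}^n\log|f'(y_i)|=\log\varrho_U(y_n)+o(n)\geq\chi n\qquad\text{for large $n$.} \]

Since $S_n-\chi n/2\to\infty$, there are infinitely many $k$ such that $S_n-S_k\geq\chi(n-k)/2$ for all $n\geq k$. Choose $r>0$ so small that each of the above branches is defined on $D(y_{n-1},r)$, and that the modulus of its derivative varies there by a factor of at most $e^{\chi/6}$. By induction, for each such $k$ and all $n\geq k$, the branch of $f^{-(n-k)}$ taking $y_k$ to $y_n$ is defined on $D(y_k,r)$, with derivative at most $e^{-\chi(n-k)/3}$.

Choose two such indices $k<n$ with $q=n-k$ large and $|z_k-z_n|$ small. The geodesic from $z_k$ to $z_n$ lies in $X$, so $\phi$ maps it to a curve $\gamma\colon[0,1]\to U\cap D(y_k,r/4)$. The corresponding branch $\iota$ of $f^{-q}$ maps $D(y_k,r)$ into $D(y_k,r/2)$. It therefore has an attracting fixed point $x$, which is repelling for $f^q$. Extend $\gamma$ to $\R$ by applying the iterates of $\iota$ and of $f^q$. The resulting curve lies in $U$ and tends to $x$.
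\end{proof}

\section{Proofs of Theorems~\ref{theo:cycle} and~\ref{theo:generic}}\label{S.obstruction}
We keep the notation of the previous section, and first show that $\phi$ has the limit $x$ even along highly tangential approach regions.

\begin{lemma}\label{lem:tangential}
Let $x$ and $\gamma$ be as in Proposition~\ref{prop:periodic}. Then $\phi^{-1}(\gamma(t))$ tends non-tangentially to some $p\in\T$. For every $\beta\geq2$, we have $\phi(z)\to x$ as $z\to p$ within
\[ R_\beta=\{z\in\D\colon 1-|z|\geq|z-p|^\beta\}. \]
\end{lemma}
\begin{proof}
Let $\rho=(f^q)'(x)$, and let $\Psi$ be the entire function with $\Psi(0)=x$, $\Psi'(0)=1$ and $\Psi(\rho w)=f^q(\Psi(w))$. We write $\Psi^{-1}$ for its local inverse near $x$. We have $\gamma=\Psi\circ\tilde\gamma$, where $\tilde\gamma(t+1)=\tilde\gamma(t)/\rho$. Let $V$ be the component, containing $\tilde\gamma$, of the preimage of the Fatou set under $\Psi$. Then $\rho V=V$ and $\Psi(V)\subset U$.

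By the Schwarz lemma, the arcs $\gamma([t,t+1])$ have bounded hyperbolic length. Together with \eqref{eq:contract}, this shows that $\phi^{-1}\circ\gamma|_{[0,\infty)}$ is a quasigeodesic ray. Also $\gamma(t)\to\phi(0)$ as $t\to-\infty$. So $\phi^{-1}(\gamma(\R))$ lies within finite Hausdorff distance $C_0$ of a radius $[0,p)$. Since $\gamma(t)\to x$ exponentially, there is $\alpha>0$ with $|\phi(z')-x|\leq C(1-|z'|)^\alpha$ for $z'$ on this radius.

Let $V_T$ be the set of points of $V$ whose hyperbolic distance in $V$ from $\tilde\gamma$ exceeds $T$. It is invariant under multiplication by $\rho$. The area $\varepsilon(T)$ of $V_T\cap\{1\leq|w|<|\rho|\}$, in the metric $|dw|/|w|$, tends to zero as $T\to\infty$. By the Schwarz lemma, if $w\in V$ and $\phi^{-1}(\Psi(w))$ has distance greater than $T+C_0$ from $[0,p)$, then $w\in V_T$.

Fix $\beta$, a small $r_1>0$, and $T$. Let $z\in R_\beta$ be close to $p$, and put $n=\log(1/|z-p|)$. Let $z(t)$ be the perpendicular from $[0,p)$ to $z$, parametrised by hyperbolic length. Its length is at most $\beta n+C$, and $1-|z(0)|\asymp e^{-n}$. The curve $w(t)=\Psi^{-1}(\phi(z(t)))$ lies in $V$ as long as $|w(t)|\leq r_1$. If $n$ is large, then $v(t)=\log|w(t)|$ is less than $-\alpha n/2$ for $t\leq T+C_0+1$.

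Suppose that $v$ reaches $\log r_1$. Then there is an interval $[t_1,t_2]$, with $t_1>T+C_0+1$, over which $v$ passes from $-\alpha n/2$ to $\log r_1$ and stays between these values. For $t$ in this interval, $\Psi^{-1}\circ\phi$ maps the hyperbolic unit disc about $z(t)$ injectively into $V_T\cap\{-\alpha n/2-C<\log|w|<C\}$. By the mean value inequality, $v'(t)^2$ is at most a constant times the area of the image. Each point lies in these discs for a set of $t$ of length at most $2$, so
\[ \int_{t_1}^{t_2}v'(t)^2\,dt\leq C\varepsilon(T)\,n, \]
where $C$ does not depend on $T$. The Cauchy--Schwarz inequality now gives
\[ (\alpha n/2+\log r_1)^2\leq(\beta n+C)\cdot C\varepsilon(T)\,n. \]
This is false if $T$, and then $n$, are large. So $\phi(z)\in\Psi(D(0,r_1))$ when $z\in R_\beta$ is close enough to $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cycle}]
The hypothesis places us in the setting of Section~\ref{S.periodic}. Let $x$, $\gamma$ and $p$ be as above. Choose $r>0$ such that $f$ is injective on $D(x,2r)$, omits $\phi(0)$ there, and $|f'|$ varies there by a factor of at most $2$. For $y\in U\cap D(x,r)$ we have $\dist(f(y),\partial U)\leq2|f'(y)|\dist(y,\partial U)$, and hence $|f'(y)|\varrho_U(f(y))\geq\varrho_U(y)/8$.

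Let $z\in R_\beta$ be close to $p$. A point $z'$ with $d(z,z')\leq d(0,z)/2$ satisfies $1-|z'|\geq c(1-|z|)^{3/2}$ and $|z'-z|\leq C(1-|z|)^{1/2}$. So $z'$ lies in $R_{4\beta}$ and is close to $p$, and Lemma~\ref{lem:tangential} gives $\phi(z')\in D(x,r)$. Now lift the geodesic of $U$ from $f(\phi(z))$ to $\phi(0)$ by $f$, starting at $\phi(z)$. The lift stays in $U$ and must leave $D(x,r)$. Therefore $8\,d(0,g(z))\geq d(0,z)/2$, and
\begin{equation}\label{eq:holder}
 1-|g(z)|\leq C(1-|z|)^{1/16}\qquad\text{for $z\in R_\beta$ close to $p$.}
\end{equation}

In particular, $g$ has no zeros in $R_\beta$ near $p$. The canonical factorisation of $g$ gives
\[ -2\log|g(z)|\geq(1-|z|^2)\int\frac{d\sigma(a)}{|1-\overline az|^2}. \]
Let $s$ be small, put $h=(2s)^\beta$, and integrate this inequality over $z=(1-h)\zeta$, where $\zeta\in\T$ and $|\zeta-p|\leq3s/2$. These points lie in $R_\beta$. On $D(p,s)$, the measure $\sigma$ is carried by points with $1-|a|\leq h$, and for each of these the integrated kernel is bounded below by a positive constant. By \eqref{eq:holder},
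\[ \sigma(D(p,s))\leq Cs\,h^{1/16}\leq Cs^{\beta/16}. \]
As $\beta$ is arbitrary, all the integrals in the theorem converge at $p_0=p$.

The same argument applies to $f^i(x)$ and $f^i\circ\gamma$, and gives points $p_i$ with $p_q=p_0$. The function $g$ tends to $p_{i+1}$ along $\phi^{-1}\circ f^i\circ\gamma$. By Lindel\"of's theorem, its radial limit at $p_i$ is $p_{i+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:generic}]
The measure $\sigma$ is the same for all the functions $\lambda g$. For $k\geq1$, set
\[ S_k=\Bigl\{\zeta\in\T\colon\int\frac{d\sigma(a)}{|\zeta-a|^3}\leq k\Bigr\}. \]
This set is compact by Fatou's lemma. If it contained an arc, then integrating over the arc would show that $\int(1-|a|)^{-2}d\sigma(a)$ is finite near its midpoint. There would be no singular mass and only finitely many zeros nearby, so $g$ would extend across $\T$. Hence $S_k$ is nowhere dense.

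Let $\zeta\in S_k$. The zeros of $g$ satisfy $1-|a|\leq k|\zeta-a|^3$. So there is $r>0$, depending only on $k$, such that $|1-\overline az|\geq|z-a|\geq|\zeta-a|/8$ whenever $a\in\supp\sigma$ and $z$ lies in the cone $\{|z-\zeta|\leq\min(2(1-|z|),r)\}$. The formula
\[ \frac{g'(z)}{g(z)}=\int\frac{d\sigma(a)}{(z-a)(1-\overline az)} \]
now shows that $g'$ and $g''$ are bounded on these cones, uniformly in $\zeta$. The limits at $\zeta$ satisfy $|g(\zeta)|=1$ (see \cite{AC}) and
\[ \frac{\zeta g'(\zeta)}{g(\zeta)}=\int\frac{d\sigma(a)}{|\zeta-a|^2}>1, \]
because $\sigma$ has mass at least $1$ at the origin and has further mass elsewhere.

Nearby points $\zeta,\zeta'\in S_k$ are joined within their two cones by a path of length $O(|\zeta-\zeta'|)$. By Whitney's extension theorem, $g|_{S_k}$ is thus the restriction of a $C^1$ map $\tilde g$, from a neighbourhood of $S_k$ in $\T$ to $\T$, whose derivative exceeds $1$ on $S_k$.

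Let $P_{k,q}$ be the compact set of pairs $(\lambda,\zeta)$ such that $(\lambda\tilde g)^q(\zeta)=\zeta$ and the orbit of $\zeta$ lies in $S_k$. In angular coordinates, both partial derivatives of $(\lambda\tilde g)^q(\zeta)-\zeta$ are positive on $P_{k,q}$. So, near each of its points, $P_{k,q}$ lies on the graph of a homeomorphism $\zeta\mapsto\lambda$. Since $S_k$ is nowhere dense, so is the projection of $P_{k,q}$ to the $\lambda$-circle. By Theorem~\ref{theo:cycle}, these countably many projections cover $\Rea(g)$.
\end{proof}

\section{Models}\label{S.models}
In Sections~\ref{S.models}--\ref{S.moving}, $g$ is a finite Blaschke product of degree at least two with $g(0)=0$, regarded as a rational map. Then $|g'|>1$ on $\T$. So all branches of $g^{-n}$ are defined on discs of a fixed radius centred on $\T$, and their derivatives there tend to zero uniformly as $n\to\infty$.

For a compact set $Y\subsetneq\T$, the set $\Lambda(Y)$ of points whose orbit stays in $Y$ is compact and nowhere dense in $\T$. We call a finite union $Y$ of closed arcs \emph{isolating} if none of its endpoints lies in $\Lambda(Y)$. Every compact proper subset of $\T$ has arbitrarily small isolating neighbourhoods in $\T$. If $Y$ is isolating, and $N$ is a sufficiently small neighbourhood of $Y$ in $\C$, then
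\begin{equation}\label{eq:isolating}
 \{z\colon g^n(z)\in\overline N\text{ for all }n\geq0\}=\Lambda(Y).
\end{equation}
Indeed, $g$ pushes points away from $\T$, and points near an endpoint of $Y$ leave $\overline N$.

For a compact set $K\subset\C$, let $\hull(K)$ be the union of $K$ with the closure of the union of all bounded components of $\C\setminus(K\cup\Db)$. Then $\hull(K)\cap\D=K\cap\D$. A point $z\notin K\cup\D$ lies outside $\hull(K)$ exactly when it can be joined to $\infty$ by a path that avoids $K\cup\Db$, except possibly at $z$. In particular, the hull is monotone in $K$.

A compact set $A$ is \emph{admissible} if $\T\not\subset A$ and $\C\setminus(A\cup\Db)$ is connected. Taking hulls of small neighbourhoods, we see that $A$ then has arbitrarily small admissible neighbourhoods.

A \emph{model} for $g$ is a triple $(\phi,F,A)$ with the following properties:
\begin{enumerate}[(i)]
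\item $A$ is admissible;
\item $\phi\colon\C\to\C$ is a quasiconformal homeomorphism, conformal on $\D$;
\item $F$ is holomorphic and nowhere locally constant near $\phi(A)$;
\item $F\circ\phi=\phi\circ g$ on a neighbourhood in $\C$ of $A\cap\Db$.
\end{enumerate}
We may replace $A$ by an admissible subset, or by a small admissible neighbourhood.

Models $(\phi_j,F_j,A_j)$, possibly for different Blaschke products, \emph{converge} to $(\phi,F,A)$ if $\phi_j\to\phi$ locally uniformly on $\D$, and every compact subset of $\interior\phi(A)$ is eventually contained in $\interior\phi_j(A_j)$, with $F_j\to F$ uniformly on it. They converge \emph{strongly} if also $\phi_j\to\phi$ locally uniformly on $\C$. In both senses, a limit of limits is a limit.

\subsection*{Straightening}
Suppose that $(h,G,A)$ satisfies (i)--(iv), except that $h$ need not be conformal on $\D$ and $G$ is only quasiregular. We call this a \emph{quasi-model}. Take a compact neighbourhood $L'$ of $h(A)$, near which $G$ is defined, such that $G\circ h=h\circ g$ on $h^{-1}(L')\cap\Db$.

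Define a Beltrami coefficient $\mu$ as follows. On $h(\D)$ it is the coefficient of $h^{-1}$, and outside $L'\cup h(\D)$ it is zero. At a point of $L'\setminus h(\D)$, pull it back from the first point of the $G$-orbit outside $L'\setminus h(\D)$; if there is no such point, set it to zero. Assume that any point of $L'\setminus h(\D)$ near which $G$ is not holomorphic leaves $L'$ within $n_0$ steps. (If there are no such points, take $n_0=0$.) Then $\mu$ is $G$-invariant on $L'$, with dilatation at most $K(h|_\D)K(G)^{n_0}$. If $\psi$ integrates $\mu$ and fixes $0$ and $1$, then
\[ (\psi\circ h,\ \psi\circ G\circ\psi^{-1},\ A) \]
is a model. We call it the \emph{straightening} of the quasi-model.

For a sequence of such coefficients, $\psi_j\to\id$ locally uniformly provided that the dilatations are uniformly bounded and $\mu_j\to0$ in measure. To verify the latter, we use the following observation. Let $F$ be holomorphic and nowhere locally constant near a compact set $L$. For $S\subset\C\setminus L$, let $S^*$ be the set of points whose $F$-orbit first lies outside $L$ at a point of $S$; thus $S\subset S^*$. Then
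\begin{equation}\label{eq:area}
 \area(S^*)\to0\quad\text{as}\quad\area(S)\to0,
\end{equation}
because the first exit map sends area on $L$ to a finite, absolutely continuous measure.

\subsection*{Perturbations}
We now show that models persist when $F$ or $g$ is perturbed.

\begin{lemma}\label{lem:stability}
Let $N\Subset N^+\Subset\C\setminus\{0\}$ be open, and let $F$ be holomorphic and locally injective near $\overline{N^+}$. Suppose that the points whose orbit stays in $\overline{N^+}$ form a nowhere dense subset of $N$. Let $F_j\to F$ uniformly near $\overline{N^+}$, with $F_j$ holomorphic. Then, for large $j$, there are quasiconformal homeomorphisms $\theta_j$ of $\C$, equal to the identity outside $N^+$, such that $K(\theta_j)\to1$ and $F_j\circ\theta_j=\theta_j\circ F$ on $N$. If $F$ and $F_j$ are finite Blaschke products, then $\theta_j(\D)=\D$.
\end{lemma}
\begin{proof}
Choose a smooth function $\chi\colon\C\to[0,1]$, compactly supported in $N^+$, with $\chi=1$ on $N$. Fix a small $\varepsilon>0$ and a large $j$. Set $\theta^0=\id$ and
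\[ \theta^{k+1}(y)=y\exp\Bigl(\chi(y)\log\frac{F_j^{-1}(\theta^k(F(y)))}{y}\Bigr), \]
where the preimage is the one close to $y$, and $\theta^{k+1}=\id$ off $\supp\chi$. This is defined as long as $\theta^k$ is uniformly close to the identity. We claim that each $\theta^k$ is a $(1+\varepsilon)$-quasiconformal diffeomorphism. Being the identity outside $N^+$, it is then as close to the identity as required.

Let $\Omega_m$ be the set of points that leave $\supp\chi$ within $m$ steps. By compactness, some $\Omega_M$ contains $\C\setminus N$. Induction on $m\leq M$ shows that the $C^1$ distance from $\theta^{k+1}$ to the identity on $\Omega_m$ tends to zero as $j\to\infty$, uniformly in $k$. Near any point of $N$ we have $\theta^{k+1}=F_j^{-1}\circ\theta^k\circ F$, so the dilatation there is inherited from $\theta^k$. Thus $\theta^{k+1}$ is a proper local diffeomorphism of $\C$ with dilatation at most $1+\varepsilon$, which proves the claim.

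The sequence $\theta^k(y)$ is eventually constant when $y$ lies in the dense set $\bigcup_m\Omega_m$. So it converges uniformly, and the limit is the desired map. For Blaschke products, each $\theta^k$ preserves $\T$.
\end{proof}

\begin{proposition}\label{prop:perturb}
Let $(\phi,F,A)$ be a model for $g$, and let $B\supset A$ be admissible with $B\cap\Db=A\cap\Db$. Let $g_j$ be finite Blaschke products that fix $0$ and converge to $g$ uniformly near $A\cap\Db$. Let $F_j$ be holomorphic and nowhere locally constant on a fixed neighbourhood of $\phi(B)$, with $F_j\to F$ uniformly near $\phi(A)$. Then, for large $j$, there are models for $g_j$, with set $B$, that converge strongly to $(\phi,F,A)$.
\end{proposition}
\begin{proof}
We may assume that $\phi(0)=0$. Choose a small isolating neighbourhood $Y$ of $A\cap\T$, and small neighbourhoods $N\Subset N^+$ of $Y$ in $\C$. By \eqref{eq:isolating}, Lemma~\ref{lem:stability} applies twice. It gives maps $\theta_j'$, preserving $\D$, with $g_j\circ\theta_j'=\theta_j'\circ g$ on $N$, and maps $\theta_j$ with $F_j\circ\theta_j=\theta_j\circ F$ on $\phi(N)$.

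Set $h_j=\theta_j\circ\phi\circ(\theta_j')^{-1}$. Then $F_j\circ h_j=h_j\circ g_j$ near $B\cap\T$. Near $h_j(B)$, define $G_j=h_j\circ g_j\circ h_j^{-1}$ on $h_j(\D)$, and $G_j=F_j$ elsewhere. Then $(h_j,G_j,B)$ is a quasi-model for $g_j$, and $G_j$ is holomorphic near every point of its domain outside $h_j(\D)$. Moreover $K(h_j|_\D)\to1$, $h_j\to\phi$, and $G_j\to F$ near $\phi(A)$. So the straightenings converge strongly.
\end{proof}

\section{Enlarging a model}\label{S.enlarge}
The aim of this section is the following dynamical form of Runge's theorem.

\begin{proposition}\label{prop:fill}
Let $(\phi,F,A)$ be a model for $g$, and let $B\supset A$ be admissible. Then $(\phi,F,A)$ is a strong limit of models for $g$ with set $B$.
\end{proposition}

We need a way of solving the Beltrami equation with compact support.

\begin{lemma}\label{lem:interp}
Let $W\subsetneq\C$ be a simply connected domain, and let $Z\subset W$ be compact, of hyperbolic diameter at most $D$. Let $\mu$ be a Beltrami coefficient on $Z$ with dilatation at most $K$. Then there is an $M$-quasiconformal homeomorphism of $W$ that has coefficient $\mu$ on $Z$ and is the identity outside a compact set. Here $M$ depends only on $K$ and $D$.
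\end{lemma}
\begin{proof}
We may take $W=\D$ and $Z\subset\{|z|\leq r\}$, where $r<1$ depends only on $D$. Let $w(z)=z+O(1/z)$ be the principal solution for $\mu$, extended by zero. By the area theorem, $|w|\leq2$ on $Z$. Also, for an absolute constant $R>2$, we can cut off $w-\id$ in $\{R\leq|z|\leq2R\}$ to obtain a $\max(K,2)$-quasiconformal map $\tilde w$ that is the identity for $|z|\geq2R$.

Choose radial quasiconformal maps $s_1$ and $s_2$ with $s_1(z)=z$ and $s_2(z)=2z/r$ for $|z|\leq r$, which agree on $\{|z|\geq(1+r)/2\}$ and map this set onto $\{|z|\geq2R\}$. Then $s_2^{-1}\circ\tilde w\circ s_1$ is as required.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fill}]
Let $H$ be a small open disc, centred on $\T$, whose closure misses $B$. Put $X=\Db\setminus H$. Choose an isolating set $Y$ that contains $X\cap\T$ in its interior, let $\Lambda=\Lambda(Y)$, and take $N$ as in \eqref{eq:isolating}. We enlarge $A$ in three steps. In each step we exhibit the current model as a strong limit of models with a larger set, and then rename one of these $(\phi,F,\cdot)$.

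\begin{claim}[Step 1]
We may pass from $A$ to $A\cup\Lambda$.
\end{claim}
\begin{subproof}
Choose a small admissible neighbourhood $A_1$ of $A$, such that $(\phi,F,A_1)$ is a model and $A_1\cap\T\subset\interior Y$. Put $L=\phi(A_1)$.

Let $W_0$ be the open $\varepsilon$-neighbourhood of $\Lambda$, and set $W_{j+1}=N\cap g^{-1}(W_j)$. Recall that $\Lambda$ is totally disconnected, $\overline N\cap g^{-1}(\Lambda)=\Lambda$, and $g$ is expanding. So, for small $\varepsilon$, the following hold. Each $W_j$ has finitely many components, all simply connected. The map $g$ sends each component of $W_{j+1}$ conformally onto one of $W_j$. We have $\overline{W_{j+1}}\subset W_j$ and $\bigcap W_j=\Lambda$, and the diameters of the components tend to zero.

Fix a large $j$. Call a component $W$ of $W_j$ \emph{old} if it meets $A_1$, and \emph{new} otherwise. On old components, $F\circ\phi=\phi\circ g$. The pair $(W,W\cap\overline{W_{j+1}})$ is conformally equivalent to one of finitely many fixed pairs, and $\phi$ is quasiconformal. So Lemma~\ref{lem:interp} applies in each $\phi(W)$, with a constant $M$ independent of $j$. We obtain an $M$-quasiconformal map $\omega$ of $\C$, compactly supported in the sets $\phi(W)$ with $W$ new, that has the same Beltrami coefficient as $\phi\circ g\circ\phi^{-1}$ on each such $\phi(W\cap W_{j+1})$.

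Put $h_1=\omega\circ\phi$. Define $G=\phi\circ g\circ h_1^{-1}$ on $h_1(W_{j+1})$, and $G=F$ on $\interior L$. These definitions agree on the overlap, and $G$ is holomorphic. For $k\geq1$ let
\[ h_{k+1}=\begin{cases}(G|_{h_1(P)})^{-1}\circ h_k\circ g&\text{on each component $P$ of $W_{j+1}$,}\\ h_1&\text{outside $W_{j+1}$.}\end{cases} \]
Inductively, $h_k=\phi$ outside a compact subset of $W_j$. So $h_{k+1}=h_1$ near $\partial P$, and $h_{k+1}$ is a homeomorphism of $\C$ with dilatation at most $MK(\phi)$. Moreover, $h_{k+1}=h_k$ outside $W_{j+k}$. Hence $h_k$ converges to an $MK(\phi)$-quasiconformal map $h$ with $G\circ h=h\circ g$ on $W_{j+1}$. As $h=\phi$ off $W_j$, we have $h\to\phi$ uniformly as $j\to\infty$.

Let $X_1\subset A_1$ be a fixed small compact neighbourhood of $A\cap\Db$. The compact set $g(X_1\setminus N)$ misses $\T$, and hence misses $W_j$ for large $j$. So $h(z)=\phi(z)$ and $h(g(z))=\phi(g(z))$ for $z\in X_1\setminus W_{j+1}$. It follows that $(h,G,A\cup\Lambda)$ is a quasi-model.

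Let $S=\phi(W_j)\setminus L$. By induction on $k$, we have $h_k(z)=\phi(z)$ unless the orbit of $z$ stays in $W_j$ until it reaches a new component; in that case $\phi(z)\in S^*$. Also, the domain of $G$ is contained in $L\cup S$. So the coefficient $\mu$ used in the straightening vanishes almost everywhere outside $S^*$. Its dilatation is at most $MK(\phi)$, and $\area(S)\to0$ as $j\to\infty$. By \eqref{eq:area}, the straightenings converge strongly.
\end{subproof}

\begin{claim}[Step 2]
We may pass from $A\cup\Lambda$ to $A\cup\Lambda\cup X$, and hence to $A\cup X$.
\end{claim}
\begin{subproof}
Now let $A_1$ be a small admissible neighbourhood of $A\cup\Lambda$, with $A_1\cap\T\subset\interior Y$, and put $L=\phi(A_1)$. Let $X_j$ be the closed $(1/j)$-neighbourhood of $X$. For large $j$, we obtain a quasi-model $(\phi,G,A\cup\Lambda\cup X)$ by setting $G=F$ near $L$ and $G=\phi\circ g\circ\phi^{-1}$ near $\phi(X_j)$. We straighten it using $L'=\phi(A_1\cup X_j)$.

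The points of $L'\setminus\phi(\D)$ near which $G$ is not holomorphic lie in $S=\phi(X_j\setminus(A_1\cup\D))$. The compact set $(X\cap\T)\setminus\interior A_1$ misses $\Lambda$, so there is $n_0$ such that each of its points leaves $Y$ within $n_0$ steps. Furthermore, $\T\setminus Y$ has positive distance from $A_1\cup X$. By continuity, for all large $j$, every point of $S$ leaves $L'$ within $n_0$ steps.

So the dilatation of $\mu$ is bounded independently of $j$. As $\phi$ is conformal on $\D$, the coefficient $\mu$ vanishes almost everywhere outside $S^*$. Since $\area(S)\to0$, the straightenings converge strongly.
\end{subproof}

\begin{claim}[Step 3]
We may pass from $A\cup X$ to $B\cup X$, and hence to $B$.
\end{claim}
\begin{subproof}
The complement of $A\cup X$ is $(\C\setminus(A\cup\Db))\cup H$, which is connected. By Runge's theorem, there are non-constant polynomials $F_j$ that converge to $F$ uniformly near $\phi(A\cup X)$. Both $A\cup X$ and $B\cup X$ meet $\Db$ in $X$. So Proposition~\ref{prop:perturb} applies, with $g_j=g$.
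\end{subproof}
The three steps together prove the proposition.
\end{proof}

\section{Moving a boundary point}\label{S.moving}
Proposition~\ref{prop:fill} does not by itself exhaust the plane, since an admissible set must omit a point of $\T$. We now move such a point far away.

\begin{proposition}\label{prop:push}
Let $(\phi,F,A)$ be a model for $g$, let $e\in\T\setminus A$, and let $R>0$. Then $(\phi,F,A)$ is a limit of models $(\phi',F',A')$ for $g$ such that:
\begin{enumerate}[(a)]
\item $A'$ contains no preimage of $e$ under $g$;
\item there is an admissible set $B\supset A'$ with $e\notin B$ and $\overline{D(0,R)}\subset\interior\phi'(B)$.
\end{enumerate}
\end{proposition}

We shall draw a thin finger out of the disc at $e$, and pull it back by the dynamics. Some of the pull-backs have to be cut short, so we begin with fingers of variable length. For $\delta,t>0$, let $Q=[-\delta,\delta]\times[0,\delta]$. Let $\Delta_t$ be the closed triangle with vertices $\pm\delta-it$ and \emph{apex} $-i(t+\delta)$, and put $\Pi_t=([-\delta,\delta]\times[-t,\delta])\cup\Delta_t$.

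\begin{lemma}\label{lem:finger}
Given $\delta,\ell>0$, there are homeomorphisms $\theta_t$ of $\Pi_t$, for $0<t\leq\ell$, that fix $\partial\Pi_t$ pointwise. They are quasiconformal, uniformly in $t$, and $6$-quasiconformal on $Q$. Moreover:
\begin{enumerate}[(a)]
\item $\theta_t(0)\in\Delta_t$;
\item if $p\in Q$ and $\theta_t(p)\notin\Delta_t$, then $\theta_s=\theta_t$ near $p$ for all $s\geq t$;
\item if $x\in[-\delta,\delta]$ and $\theta_t(x)\in\Delta_t$, then there is a curve from $x$ to the apex that lies in the lower half-plane, apart from $x$, and is mapped by $\theta_t$ into $\Delta_t$.
\end{enumerate}
\end{lemma}
\begin{proof}
By scaling, we may take $\delta=1$. Let $\chi$ be smooth, compactly supported in $\D$, and equal to $1$ on $D(0,1/2)$. On the closed upper half-plane, set
\[ u(z)=z+i\varepsilon\chi(z)\log(z+i\eta). \]
On $D(0,1/2)$, the map $u$ is holomorphic with $\Re u'\geq1$. Elsewhere its differential differs from the identity by $O(\varepsilon)$, uniformly in $\eta\in(0,1/4)$. Fix $\varepsilon$ so small that $u$ has dilatation at most $2$ and $\Re u$ has positive derivative along $\R$. Then choose $\eta$ so that $\Im u(0)=\varepsilon\log\eta<-\ell$.

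Extend $u$ by $u(x-iy)=u(x)-iy$ for $y>0$. The result is a local homeomorphism at bounded distance from the identity, and hence a quasiconformal homeomorphism of $\C$. It is the identity outside the interior of the half-strip $[-1,1]\times(-\infty,1]$. On this half-strip, let $\tau_t$ be the identity where $y\geq-t$, and
\[ \tau_t(x+iy)=xe^{y+t}+i(e^{y+t}-1-t)\qquad\text{for }y\leq-t. \]
This is a $3$-quasiconformal map onto $\Pi_t$ with the apex removed. Set $\theta_t=\tau_t\circ u\circ\tau_t^{-1}$. On $Q$ we have $\theta_t=\tau_t\circ u$, which gives the bound $6$, and also (a) and (b). For (c), use the curve $y\mapsto\tau_t(x-iy)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:push}]
Let $Y^+\subset\T\setminus\{e\}$ be a compact neighbourhood of $A\cap\T$ in $\T$, near which $F\circ\phi=\phi\circ g$. Let $\Gamma\subset\T$ be the set of points whose orbit stays in $Y^+$ either forever or until it reaches $e$. This set is compact and nowhere dense. Choose a finite union of closed arcs $Y$, with $A\cap\T\subset Y\subset\interior Y^+$, whose endpoints are not in $\Gamma$.

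Take small admissible neighbourhoods $A_1\subset\interior A_2$ of $A\cup Y$. Then $(\phi,F,A_2)$ is a model, and
\begin{equation}\label{eq:Gamma}
 A_2\cap\T\subset\interior Y^+,\qquad\Gamma\cap\partial A_2=\emptyset.
\end{equation}
Put $L=\phi(A_2)$, and $G=\phi^{-1}\circ F\circ\phi$ near $A_2$. Let $\Sigma$ be the finite set of points at which the orbits of the critical points of $G$ in $A_2$ first leave $A_2$. Increasing $R$, we may assume that $B_0=\phi^{-1}(\overline{D(0,R+1)})$ contains $A_2\cup G(A_2)$.

Since $\C\setminus(A_2\cup\Db)$ is connected, there is a smooth proper embedding
\[ \xi\colon[-\delta_0,\delta_0]\times(-\infty,\delta_0]\to\C\setminus A_2 \]
with $\xi(p)=e\cdot\exp(ip)$ near $0$, that omits $\Sigma\setminus\Db$ and takes values in $\Db$ exactly where $\Im p\geq0$. Choose $\ell>1$ such that $\xi(p)\notin B_0$ for $\Im p\leq-\ell$. Let $L^+$ be a compact neighbourhood of $L$, near which $F$ is defined, that contains no further critical points and misses both $\phi(\Sigma)$ and the image of $\phi\circ\xi$.

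A \emph{root of order $n\geq0$} is a point $\zeta\in\T$ with $\zeta,\dots,g^{n-1}(\zeta)\in A_2$ and $g^n(\zeta)=e$. Roots lie in $\Gamma$, and so at a definite distance from $\partial A_2$. Hence there is $t_0\in(0,1)$ with the following property, for all small $\delta$. Composing $\xi$ with the branch of $g^{-n}$ that takes $e$ to $\zeta$ gives a map $\gamma$ on $\Pi_{t_0}$ such that
\begin{equation}\label{eq:lift}
 G^n\circ\gamma=\xi,\qquad\text{and $\gamma,\dots,G^{n-1}\circ\gamma$ take values in $A_2$.}
\end{equation}
Extend $\gamma$ continuously to $\Pi_t$, subject to \eqref{eq:lift}, with $t\in[t_0,\ell]$ as large as possible. We call the result the \emph{lift} with root $\zeta$. By the choice of $\xi$, the map $G^n$ is locally injective at every point of $\gamma(\Pi_t)$, so the extension is unique. The following claim shows in particular that the largest $t$ is attained.

\begin{claim}[Claim 1]
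These maps $\gamma$, for all roots and all small $\delta$, are uniformly equicontinuous. The diameters of their images tend to zero as the order tends to infinity.
\end{claim}
\begin{subproof}
On $\Pi_{t_0}$ this follows from the expansion of $g$. For the rest, let $Z$ be the image of $[-\delta_0,\delta_0]\times[-\ell-1,-t_0]$ under $\phi\circ\xi$. It suffices to find $r>0$ and $\varepsilon_n\to0$ with the following property: if $y\in Z$ and $y_1,\dots,y_n\in L$ is a backward orbit of $y$ under $F$, then the corresponding branch $f_n$ of $F^{-n}$ is defined on $D(y,r)$, with $|f_n'|\leq\varepsilon_n$.

Choose $\eta>0$ such that, for every $y'\in L$, the component of $F^{-1}(D(F(y'),\eta))$ containing $y'$ is compactly contained in $L^+$. Choose $s_0<\eta/2$ smaller than the distance from $Z$ to $L^+\cup\phi(\Sigma)$. Let $s_k\leq s_0$ be maximal such that $f_1,\dots,f_k$ are defined on $D(y,s_k)$ with values in $L^+$.

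No critical values obstruct these branches. So $s_1=s_0$, and for $s_{k+1}<s<s_k$ the set $f_k(D(y,s))$ has diameter at least $\eta$. Its boundary then has length at least $\eta$, and the length--area inequality gives
\[ \area f_k(D(y,s_k))\geq\frac{\eta^2}{2\pi}\log\frac{s_k}{s_{k+1}}. \]
This image lies in the set $L_k$ of points of $L^+$ that leave $L^+$ after exactly $k$ steps. The sets $L_k$ are disjoint, so summing over $k$ gives $s_n\geq2r$ for a uniform $r>0$. Finally, $|f_n'|\leq\sqrt{\area(L_n)/\pi}\,/r$ on $D(y,r)$, and $\area(L_n)\to0$.
\end{subproof}

Distinct lifts have disjoint images. Indeed, a common point determines the order $n$ and the parameter, and lifts through $G^n$ are unique. Since $G(A_2\cap\Db)\subset\Db$, the image of a lift $\gamma$ meets $\Db$ exactly in $\gamma(Q)$.

Suppose that $\gamma\colon\Pi_t\to\C$ has positive order. Then $G\circ\gamma$ is the restriction of a lift $\gamma'\colon\Pi_{t'}\to\C$, with $t'\geq t$. If $t<t'$, we say that $\gamma$ is \emph{truncated}, with \emph{tip} $\gamma(\Delta_t)$. In this case, by maximality, the image of one of the two slanted sides of $\Delta_t$ meets $\partial A_2$. By Claim~1 and \eqref{eq:Gamma}, only finitely many lifts are truncated, and for small $\delta$ the tips are disjoint from $A_1$.

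Define $\theta=\gamma\circ\theta_t\circ\gamma^{-1}$ on the image of each lift $\gamma\colon\Pi_t\to\C$, and $\theta=\id$ elsewhere. By Claim~1, this is a homeomorphism of $\C$. It preserves $A_2$. Each lift is $K(\phi)^2K(\xi)$-quasiconformal, where $K(\xi)$ is measured on $\{\Im p\geq-\ell-1\}$. So $\theta$ is quasiconformal, by the Bers--Rickman gluing lemma; see \cite{BF}. Its dilatation \emph{on $\D$} is bounded independently of $\delta$, since only the squares $\gamma(Q)$ meet $\D$.

\begin{claim}[Claim 2]
Let $\delta$ be small, and let $z_0\in A_2\cap\Db$. If $\theta(z_0)$ does not lie in a tip, then $G\circ\theta=\theta\circ g$ near $z_0$.
\end{claim}
\begin{subproof}
Let $z$ be close to $z_0$. Suppose first that $z=\gamma(p)$ for a lift $\gamma$. Then $G(\theta(z))=\gamma'(\theta_t(p))$ and $\theta(g(z))=\gamma'(\theta_{t'}(p))$. These agree if $\gamma$ is not truncated. If $\gamma$ is one of the finitely many truncated lifts, we may assume that its image contains $z_0$, and Lemma~\ref{lem:finger}(b) applies.

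It remains to show that, if $g(z)=\gamma'(p)$ for some lift $\gamma'$, then $z$ also lies in the image of a lift. Only finitely many lifts have diameter at least $\delta$, and $g(z_0)\in\Db$. So we may assume that either $\gamma'$ has diameter less than $\delta$, or $p$ is within $\delta$ of $Q$. In both cases $g(z)$ is within $O(\delta)$ of the root of $\gamma'$, and $z$ is within $O(\delta)$ of a preimage $\zeta\in\T$ of this root. By \eqref{eq:Gamma}, for small $\delta$ we have $\zeta\in Y^+$, hence $\zeta\in\Gamma$, and hence $\zeta\in A_2$. So $\zeta$ is a root. At $p$, its lift $\gamma$ is the composition of $\gamma'$ with the local branch of $g^{-1}$. Thus $z=\gamma(p)$.
\end{subproof}

Now set $A'=\hull(\theta^{-1}(A_1))$ and $B=\hull(\theta^{-1}(B_0))$. Then $A'\subset A_2$ and $A'\subset B$.

\begin{claim}[Claim 3]
The set $\theta(A'\cap\Db)$ meets no tip, and $e\notin B$.
\end{claim}
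\begin{subproof}
Suppose that $z\in\Db$ and that $\theta(z)$ lies in the tip of $\gamma$. Then $z\notin\theta^{-1}(A_1)$, which settles the case $z\in\D$. If $z\in\T$, follow the image under $\gamma$ of the curve from Lemma~\ref{lem:finger}(c). Then follow a slanted side to $\partial A_2$, and continue to $\infty$ in $\C\setminus(A_2\cup\Db)$. Apart from its starting point, this path avoids $\theta^{-1}(A_1)\cup\Db$. So $z\notin A'$.

Similarly, $\theta(e)\in\xi(\Delta_\ell)$, which is disjoint from $B_0$. Follow the curve from Lemma~\ref{lem:finger}(c) from $e$ to the image of the apex, and then follow $\xi$ vertically down to $\infty$. This shows that $e\notin B$.
\end{subproof}

By Claims~2 and~3, $(\phi\circ\theta,F,A')$ is a quasi-model, and $B$ is admissible. If $\zeta\in A'$ and $g(\zeta)=e$, then $\theta(e)=G(\theta(\zeta))\in B_0$, which is false. This gives (a).

We straighten using some $L'\subset L^+$. Let $S=\phi(\xi(\Pi_\ell))$, and form $S^*$ with respect to $L^+$. The images under $\phi$ of all lifts lie in $S^*$, so $\mu$ vanishes almost everywhere outside $S^*$. As $F$ is holomorphic, the dilatation of $\mu$ is bounded independently of $\delta$. Since $\area(S)\to0$ as $\delta\to0$, \eqref{eq:area} shows that $\psi\to\id$.

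On any given compact subset of $\D$, we have $\theta=\id$ for small $\delta$. Furthermore, $\phi'=\psi\circ\phi\circ\theta$ satisfies $\phi'(A')\supset\psi(\phi(A_1))$ and $\phi'(B)\supset\psi(\overline{D(0,R+1)})$. So the straightenings converge to $(\phi,F,A)$, and they satisfy (b) for small $\delta$.
\end{proof}

\begin{cor}\label{cor:step}
Let $\M=(\phi,F,A)$ be a model for $g$, and let $R>0$. Suppose that the orbit of $\zeta\in\T$ is not contained in $A$. Then $\M$ is a limit of models $(\phi',F',A')$ for $g$ with $\zeta\notin A'$ and $\overline{D(0,R)}\subset\interior\phi'(A')$.
\end{cor}
\begin{proof}
Suppose that $g^m(\zeta)\notin A$. Apply Proposition~\ref{prop:push}(a) successively with $e=g^m(\zeta),\dots,g(\zeta)$, to obtain models whose set omits $\zeta$. Then apply Proposition~\ref{prop:push}(b) with $e=\zeta$, followed by Proposition~\ref{prop:fill}.
\end{proof}

\section{Proof of Theorem~\ref{theo:typical}}
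The hypothesis of Corollary~\ref{cor:step} is where the exceptional rotations arise. We first check that it holds almost surely.

\begin{lemma}\label{lem:dense}
Let $g$ be a finite Blaschke product with $g(0)=0$, and let $\zeta\in\T$. For almost every $\lambda\in\T$, the orbit of $\zeta$ under $\lambda g$ is dense in $\T$.
\end{lemma}
\begin{proof}
The function $\Xi_n(\lambda)=(\lambda g)^n(\zeta)$ is a finite Blaschke product in $\lambda$, and $|\Xi_n(\lambda)|\leq|\lambda|^n$ on $\D$. Let $J\subset\T$ be an arc, and let $w\in\D$. The harmonic measure of $\Xi_n^{-1}(J)$ at $w$ equals that of $J$ at $\Xi_n(w)$, which tends to $|J|/2\pi$. So the set of $\lambda$ for which the orbit avoids $J$ has harmonic measure at most $1-|J|/2\pi$ at every point of $\D$. By Fatou's theorem, this set has measure zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:typical}]
Write $g_j(z)=z\prod_{i\leq j}b_{r_i\zeta_i}(z)$. We always take $r_j>1-2^{-j}$, so that $g_j\to g$ locally uniformly on $\D$. Say that two models $(\phi,F,A)$ and $(\phi',F',A')$ are \emph{$j$-close} if:
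\begin{itemize}
\item $|\phi-\phi'|<2^{-j}$ on $\overline{D(0,1-1/j)}$;
\item $\overline{D(0,j)}$ lies in the interiors of $\phi(A)$ and $\phi'(A')$, and $|F-F'|<2^{-j}$ there.
\end{itemize}

Fix $k\geq5$. For $j\geq k$, we construct a finite family $\mathcal I_j$ of disjoint open arcs of $\T$, and a model $\M_I$ for each $I\in\mathcal I_j$, such that
\begin{equation}\label{eq:induction}
 \text{for every $\lambda\in I$, the map $\lambda g_j$ has a model that is $j$-close to $\M_I$.}
\end{equation}

Suppose that $r_1,\dots,r_j$ and $\mathcal I_j$ are given, and let $I\in\mathcal I_j$. By Lemma~\ref{lem:dense}, for almost every $\lambda\in I$ the orbit of $\zeta_{j+1}$ under $\lambda g_j$ is dense. For such $\lambda$, Corollary~\ref{cor:step} gives a model $\M(\lambda)=(\phi',F',A')$ for $\lambda g_j$ that is $j$-close to $\M_I$, with $\zeta_{j+1}\notin A'$ and $\overline{D(0,j+1)}\subset\interior\phi'(A')$.

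As $r\to1$, the factor $b_{r\zeta_{j+1}}$ tends to $1$ locally uniformly on $\C\setminus\{\zeta_{j+1}\}$. So Proposition~\ref{prop:perturb}, with $B=A'$ and $F'$ unperturbed, gives an open arc $I(\lambda)\subset I$ containing $\lambda$ and a number $r(\lambda)<1$ with the following property. Whenever $\lambda'\in I(\lambda)$ and $r>r(\lambda)$, the map $\lambda'g_j\,b_{r\zeta_{j+1}}$ has a model that is $(j+1)$-close to $\M(\lambda)$.

Finitely many of the arcs $I(\lambda)$ cover $\bigcup\mathcal I_j$ up to a set of measure less than $2^{-j}$. Discarding overlaps and finitely many points, we obtain a disjoint family $\mathcal I_{j+1}$. We give each of its arcs the model $\M(\lambda)$ from which it came. Then \eqref{eq:induction} holds for $j+1$, provided that $r_{j+1}$ exceeds the finitely many relevant numbers $r(\lambda)$.

To begin the construction, carry out this step for $j=k-1$, with $I=\T$ and the trivial model $(\id,\emptyset,\emptyset)$. This is a model for every $\lambda g_{k-1}$; in this first step, closeness to it refers only to the first condition. We run the constructions for all $k\geq5$ simultaneously. Only finitely many of them are active at each stage, so each $r_{j+1}$ only has to exceed a single threshold less than $1$.

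For given $k$, the set $E_k=\bigcap_{j\geq k}\bigcup\mathcal I_j$ omits a subset of $\T$ of measure at most $2^{2-k}$. It remains to show that $E_k\subset\Rea(g)$. Let $\lambda\in E_k$, and consider the nested arcs $I_j\in\mathcal I_j$ that contain $\lambda$. The models of $I_j$ and $I_{j+1}$ are $j$-close. So the models $(\phi_j,F_j,A_j)$ for $\lambda g_j$ given by \eqref{eq:induction} satisfy $\phi_j\to\phi$ locally uniformly on $\D$ and $F_j\to f$ locally uniformly on $\C$, where $f$ is entire. Since $|\phi-\id|\leq1/8$ on $D(0,1/2)$, the map $\phi$ is non-constant, and hence univalent.

For $z\in\D$ and large $j$, we have $\phi_j(z)\in D(0,j)$, and so $z\in A_j$. Passing to the limit in (iv), we obtain
\[ f\circ\phi=\phi\circ(\lambda g)\qquad\text{on }\D. \]
As $g$ has infinitely many zeros, $f$ is transcendental. The point $\phi(0)$ is an attracting fixed point of $f$, and $\phi(\D)$ lies in its immediate basin $U$.

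Finally, we show that $\phi(\D)=U$. Let $\phi_U\colon\D\to U$ be a Riemann map with $\phi_U(0)=\phi(0)$, and put $g_U=\phi_U^{-1}\circ f\circ\phi_U$ and $\omega=\phi_U^{-1}\circ\phi$. Then $g_U\circ\omega=\omega\circ(\lambda g)$. Composition with an inner function fixing $0$ is an isometry of the Hardy space $H^2$, so $\|g_U\circ\omega\|_2=\|\omega\|_2$. On the other hand, $|g_U(w)|<|w|$ for $0<|w|<1$. Hence the radial limits of $\omega$ have modulus one almost everywhere. A univalent inner function is an automorphism of $\D$, so $\phi(\D)=U$ and $\lambda\in\Rea(g)$.
\end{proof}

\end{document}
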